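\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Phase transitions in a problem of Erd\H{o}s on booksize and triangular edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma(n,f)$ be the least booksize of a graph with $n$ vertices and at least $\frac{n^2}{4}-nf$ edges, all of which are triangular. Erd\H{o}s asked for the behaviour of this function, and gave a construction with booksize $(1+o(1))n/\sqrt{8f}$. For $f=n^\theta$, Bollob\'as and Nikiforov [European J. Combin. 26 (2005) 259--270] proved that the construction is asymptotically optimal when $\theta<\frac25$. Potechin [arXiv:1412.1838] proved that it has the right order when $\theta\le\frac23$. The order was not known for any $\theta\in(\frac23,1)$.

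In this paper, we show that the answer changes in jumps: $\gamma(n,f)$ is asymptotic to $n/\sqrt{8f}$ for $\theta<\frac23$, to $n/\sqrt{16f}$ for $\frac23<\theta<\frac34$, and to $n/\sqrt{32f}$ for $\frac34<\theta<\frac{22}{29}$. Moreover, there is a critical exponent $\theta^*\in[\frac{22}{29},\frac45]$ such that $\gamma(n,f)$ has order $n/\sqrt f$ below $\theta^*$ and is smaller by a power of $n$ above it. We also improve Potechin's lower bound for every $\theta\in(\frac23,1)$, and a bound of Alon, Moitra and Sudakov on induced matchings.
\end{abstract}

\section{Introduction}
Two basic parameters describe how the triangles of a graph $G$ are arranged. The \textit{booksize} $bk(G)$ is the largest number of triangles on one edge, and $\tau(G)$ is the number of \textit{triangular} edges, that is, of edges lying in a triangle. Above the Mantel threshold both are large. Edwards \cite{Ed}, and independently Khad\v{z}iivanov and Nikiforov \cite{KN}, proved that an $n$-vertex graph with more than $\frac{n^2}{4}$ edges has $bk(G)>\frac n6$. Following work of Li, Liu and Zhang \cite{LLZ}, Zhao, You, Zeng and Zhang \cite{ZYZZ} recently showed that a graph with $m$ edges and spectral radius $\rho>\sqrt m$ satisfies $bk(G)>\frac\rho3$ and $\tau(G)\ge\rho$. Refinements and stability results were given by Li, Liu and Ning \cite{LLN}.

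Below the threshold both parameters may vanish, and the question becomes how one controls the other. We call $G$ \textit{triangle-covered} if $\tau(G)=e(G)$. Erd\H{o}s and Rothschild (see \cite{E87}) asked how large a book a dense triangle-covered graph must contain. Let
$$\gamma(n,f)=\min\Big\{bk(G): G\text{ is triangle-covered},\ |V(G)|=n,\ e(G)\ge \frac{n^2}{4}-nf\Big\}.$$

\begin{problem}{\rm(\cite{E88}, see also \cite{BN})}\label{P1}
Determine the asymptotic behaviour of $\gamma(n,f)$ for $f=f(n)$.
\end{problem}

When $f=cn$ with $0<c<\frac14$, Fox's bound \cite{Fox} for the triangle removal lemma gives $\gamma(n,f)\ge 2^{\Omega(\log^*n)}$, and Fox and Loh \cite{FL} proved that $\gamma(n,f)\le n^{O(1/\log\log n)}$. Thus the booksize falls from linear to subpolynomial as $f$ grows, and Problem \ref{P1} asks how this happens.

Erd\H{o}s \cite{E88} gave the following construction. Split a complete bipartite graph into about $2f$ equal complete bipartite graphs, and cover each of them with one new vertex. This gives $\gamma(n,f)\le(1+o(1))n/\sqrt{8f}$ if $f\to\infty$ and $f=o(n)$. Bollob\'as and Nikiforov proved a matching lower bound for small $f$.

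\begin{theorem}{\rm(\cite{BN})}\label{m1}
If $f=\Theta(n^\theta)$ with $0<\theta<\frac25$, then $\gamma(n,f)=(1+o(1))\frac{n}{\sqrt{8f}}$.
\end{theorem}

Potechin extended the range at the cost of a constant factor.

\begin{theorem}{\rm(\cite{Po})}\label{m2}
If $f=\Theta(n^\theta)$ with $0<\theta<1$, then $\gamma(n,f)=\Omega\big(\min\{\frac n{\sqrt f},(\frac nf)^2\}\big)$. In particular, $\gamma(n,f)=\Theta(\frac n{\sqrt f})$ for $\theta\le\frac23$.
\end{theorem}

He then asked the following question.

\begin{problem}{\rm(\cite{Po})}\label{P2}
Can the upper bound on $\gamma(n,f)$ be improved when $f=\Theta(n^\theta)$ and $\frac23<\theta<1$?
\end{problem}

In this paper, we solve Problem \ref{P1} for $\theta<\frac{22}{29}$, apart from two transition points. We also show that the answer to Problem \ref{P2} is affirmative for every $\theta$ in its range. The gain is exactly a constant factor at first, and becomes a power of $n$ later.

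\subsection{Main results}

\begin{theorem}\label{t1}
Let $f=f(n)\to\infty$. Then
$$\gamma(n,f)=(1+o(1))\cdot
\begin{cases}
n/\sqrt{8f},&\text{if } f=o(n^{2/3});\\[1mm]
n/\sqrt{16f},&\text{if } f=\omega(n^{2/3})\text{ and }f=o(n^{3/4});\\[1mm]
n/\sqrt{32f},&\text{if } f=\omega(n^{3/4})\text{ and }f=o(n^{22/29}).
\end{cases}$$
\end{theorem}

Hence the formula of Theorem \ref{m1} holds for all $\theta<\frac23$ and fails for all $\theta>\frac23$. Our constructions continue with infinitely many steps, which accumulate at $\theta=\frac45$ (Proposition \ref{p1}). The second theorem shows that the order of magnitude changes at a single exponent.

\begin{theorem}\label{t2}
There is a constant $\theta^*\in[\frac{22}{29},\frac45]$ with the following properties.

{\rm(i)} If $0<\theta<\theta^*$, then $\gamma(n,n^\theta)=\Theta(n^{1-\theta/2})$.

{\rm(ii)} If $\theta^*<\theta<1$, then $\gamma(n,n^\theta)=O(n^{1-\theta/2-c})$ for some $c=c(\theta)>0$.
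\end{theorem}

The third theorem improves Theorem \ref{m2} by a power of $n$ for every $\theta\in(\frac23,1)$.

\begin{theorem}\label{t3}
If $f\ge n^{2/3}$ and $f=o(n)$, then
$$\gamma(n,f)=\Omega\Big(\min\Big\{\frac n{\sqrt f},\Big(\frac nf\Big)^{18/7}\Big\}\Big)
\quad\text{and}\quad
\gamma(n,f)=\Omega\Big(\min\Big\{\frac{n^{4/3}}f,\Big(\frac nf\Big)^3\Big\}\Big).$$
\end{theorem}

We do not determine $\theta^*$, nor the order of $\gamma(n,n^\theta)$ above it, and we obtain nothing new for $f=\Theta(n)$.

The proofs relate Problem \ref{P1} to nearly complete graphs that are covered by induced matchings. These were studied by Alon, Moitra and Sudakov \cite{AMS}. They showed that a bipartite graph with $N$ vertices in each part, whose edges split into induced matchings of size $s\ge3$, misses $\Omega(s^{2/3}N^{4/3})$ edges. Our main lemma improves this to $\Omega(s^{7/11}N^{15/11})$ for $s\ge5$ (Corollary \ref{c1}).

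\subsection{Notation}
We write $N(v)$ and $d(v)$ for the neighborhood and the degree of $v$, and $[k]=\{1,\dots,k\}$. For a set $L$ of edges, $V(L)$ is the set of their endpoints. A matching $M$ of $G$ is \textit{induced} if $G[V(M)]$ has no edge outside $M$. In a bipartite graph with parts $A$ and $B$, a \textit{missing pair} is a non-adjacent pair in $A\times B$. Entropy and mutual information are denoted by $H$ and $I$, and logarithms are natural. Inside $H$ and $I$, juxtaposition denotes a tuple of random variables.

\subsection{Organization}
Section \ref{sec-pre} contains the two lemmas that pass between triangle-covered graphs and bipartite graphs. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{sec-t1}, \ref{sec-t2} and \ref{sec-t3}, respectively. Section \ref{sec-con} lists what remains open.

\section{Preliminaries}\label{sec-pre}

\begin{lemma}{\rm(\cite{Ed,KN}, see also \cite{ZYZZ})}\label{l1}
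If $G$ has $n$ vertices and more than $\frac{n^2}4$ edges, then $bk(G)>\frac n6$.
\end{lemma}

\begin{lemma}{\rm(\cite{AES})}\label{l2}
A triangle-free graph with $n$ vertices and minimum degree greater than $\frac{2n}5$ is bipartite.
\end{lemma}

The next lemma sharpens the structural argument of Potechin \cite{Po}. The constant $2$ in (b) is needed for Theorem \ref{t1}.

\begin{lemma}\label{l3}
Let $f\to\infty$, $f=o(n)$ and $b=o(n)$. Let $G$ be a triangle-covered graph of order $n$ with $e(G)\ge\frac{n^2}4-nf$ and $bk(G)\le b$. For large $n$, the graph $G$ has an induced bipartite subgraph $F$ with parts $A,B$ of size $(\frac12+o(1))n$, and pairwise disjoint sets $L_1,\dots,L_t\subseteq E(F)$, such that

{\rm(a)} $F$ has at most $19nf$ missing pairs;

{\rm(b)} $t\le(2+o(1))f$ and $\sum_j|L_j|=(\frac14-o(1))n^2$;

{\rm(c)} every $F[V(L_j)]$ has maximum degree at most $b$.
\end{lemma}
\begin{proof}
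Let $uvw$ be a triangle. A vertex with $i$ neighbors in it is a common neighbor of $\binom i2$ of its three pairs, and $i\le1+\binom i2$. Summing over all vertices, we get
\begin{equation}\label{e1}
d(u)+d(v)+d(w)\le n+3b.
\end{equation}
If $D\subseteq V(G)$ and $|D|\le\frac n2$, then $e(G-D)\le\frac14(n-|D|)^2$ by Lemma \ref{l1}. Hence
\begin{equation}\label{e2}
\sum_{v\in D}\Big(\frac n2-d(v)\Big)\le nf+\frac{|D|^2}4.
\end{equation}

Let $D_0=\{v:d(v)\le0.45n\}$. By \eqref{e2}, every $D\subseteq D_0$ with $|D|\le\frac n{10}$ satisfies $|D|\le40f$. Since $f=o(n)$, it follows that $|D_0|\le40f$. The graph $F=G-D_0$ is triangle-free by \eqref{e1}, and its minimum degree exceeds $0.45n-40f>\frac{2n}5$. By Lemma \ref{l2} it is bipartite, say with parts $A$ and $B$. We have $e(F)\ge\frac{n^2}4-19nf$. This proves (a), and shows that $|A|$ and $|B|$ differ from $\frac n2$ by at most $\sqrt{19nf}$.

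Put $\eta=(\frac{f+b}n)^{1/3}=o(1)$. A vertex of $F$ with $d(v)<(\frac12-\eta)n$ lies in at least $\frac{\eta n}2$ missing pairs, so there are at most $76f/\eta=o(n)$ such vertices. Let $E_0$ be the set of edges of $F$ that avoid them. Then $|E_0|=(\frac14-o(1))n^2$. Every edge of $E_0$ lies in a triangle, and by \eqref{e1} the third vertex belongs to $C=\{v:d(v)\le3\eta n\}\subseteq D_0$. Applying \eqref{e2} to $C$ gives $(\frac12-3\eta)n|C|\le nf+400f^2$, so $|C|\le(2+o(1))f$.

Assign each edge of $E_0$ to one common neighbor of its ends in $C$, and let $L_1,\dots,L_t$ be the resulting classes. Then (b) holds. Each $V(L_j)$ lies in some $N(c)$, and $G[N(c)]$ has maximum degree at most $bk(G)$. This gives (c).
\end{proof}

In the other direction we add one vertex for each induced matching, as in the construction of Erd\H{o}s.

\begin{lemma}\label{l4}
Let $F$ be a bipartite graph with $N$ vertices in each part and at most $\mu N^2$ missing pairs. Suppose that $F$ has $t\ge1$ induced matchings which cover every edge at least once and at most $T$ times. If $2N+t\le n$ and $\frac t2+\mu n\le f$, then $\gamma(n,f)\le\max\{T,\lceil\frac n{2N}\rceil\}$.
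\end{lemma}
\begin{proof}
Put $h=\lceil\frac n{2N}\rceil\le\frac nN$. Blow up the vertices of $F$ into non-empty independent sets of size at most $h$, so that the two parts have sizes $\lfloor\frac{n-t}2\rfloor$ and $\lceil\frac{n-t}2\rceil$. For each matching $M$, add a vertex adjacent to all copies of the vertices in $V(M)$. An edge of the blow-up lies in at least $1$ and at most $T$ triangles. Since the matchings are induced, an edge at a new vertex lies in at least $1$ and at most $h$ triangles. The graph has $n$ vertices, and its number of edges is at least
$$\frac{(n-t)^2-1}4-\mu N^2h^2\ge\frac{n^2}4-\frac{nt}2-\mu n^2\ge\frac{n^2}4-nf.\qedhere$$
\end{proof}

We shall use the following consequence of the chain rule. For discrete random variables $U,W,W'$,
\begin{equation}\label{e3}
I(U;WW')=I(U;W)+I(U;W')-I(W;W')+I(W;W'\mid U).
\end{equation}
In particular,
\begin{equation}\label{e4}
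I(U;WW')\ge I(U;W)+I(U;W')-I(W;W').
\end{equation}

\section{The proof of Theorem \ref{t1}}\label{sec-t1}
We begin with the upper bounds. The graphs below are a variant of the code-based graphs of \cite{AMS}, in which a group permutes the coordinates of the two ends of an edge.

\begin{lemma}\label{l5}
Let $r\ge2$ be even, let $d=\binom{r-1}{r/2}$, and let $N=q^d$ for a positive integer $q$. There is a bipartite graph with $N$ vertices in each part and at most $r^2N^{2-r/(2r-2)}$ missing pairs, whose edges can be partitioned into at most $N^2/r$ induced matchings.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the family of $\frac r2$-subsets of $\mathbb Z_r$. Let $\mathcal S_0$ consist of those containing $0$, and let $\mathcal S_1=\mathcal S\setminus\mathcal S_0$. Both families have size $d$. Take $A=[q]^{\mathcal S_0}$ and $B=[q]^{\mathcal S_1}$, so that $A\times B=[q]^{\mathcal S}$. The group $\mathbb Z_r$ acts on $A\times B$ by $z^i(S)=z(S+i)$. Write $z^i=(x_i(z),y_i(z))$.

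Declare the pairs $(x_i(z),y_j(z))$ with $i\ne j$ to be missing, and all other pairs to be edges. The vertex $x_i(z)$ depends only on the values $z(S)$ with $i\in S$, and $y_j(z)$ only on those with $j\notin S$. Thus, for $i\neq j$, the pair $(x_i(z),y_j(z))$ is unaffected by the $\binom{r-2}{r/2-1}=\frac{rd}{2r-2}$ coordinates $S$ with $i\notin S$ and $j\in S$. This gives the bound on missing pairs.

If $z^i$ and $z^j$ are distinct edges, then $(x_i(z),y_j(z))$ and $(x_j(z),y_i(z))$ are missing. Hence the edges in any orbit form an induced matching. If $z^j=z$ for some $j\ne0$, then $z=(x_0(z),y_j(z))$ is missing. So every orbit containing an edge has size $r$, and there are at most $N^2/r$ such orbits.
\end{proof}

\begin{proposition}\label{p1}
Let $r=1$ or let $r$ be even. If $f=\omega(n^{(4r-4)/(5r-4)})$ and $f=o(n)$, then $\gamma(n,f)\le(1+o(1))\frac n{\sqrt{8rf}}$.
\end{proposition}
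\begin{proof}
Fix $0<\varepsilon<1$. For $r=1$, take $F=K_{N,N}$ with single edges as matchings. For even $r$, take the graph of Lemma \ref{l5}. In both cases choose the largest possible $N$ with $N^2\le2(1-\varepsilon)rf$. Since $f\to\infty$, we have $N^2=(2+o(1))(1-\varepsilon)rf$. The number $t$ of matchings satisfies $\frac t2\le(1-\varepsilon)f$. The density $\mu$ of missing pairs is $0$ for $r=1$, and $O(f^{-r/(4r-4)})$ otherwise. In either case $\mu n=o(f)$. Lemma \ref{l4} with $T=1$ gives $\gamma(n,f)\le\lceil\frac n{2N}\rceil$ for large $n$. As $\varepsilon$ is arbitrary, the result follows.
\end{proof}

The three lower bounds all come from the next lemma.

\begin{lemma}\label{l6}
Let $(r,\sigma)\in\{(1,1),(2,\frac32),(4,\frac{11}7)\}$, let $0<\varepsilon<1$ and let $\mu>0$. Let $F$ be a bipartite graph with parts $A,B$ of size at most $n$ and with at most $\mu n^2$ missing pairs. Let $L_1,\dots,L_t\subseteq E(F)$ be pairwise disjoint, with $\sum_j|L_j|\ge\varepsilon n^2$. Suppose that, for every $j$, we have $|L_j|\ge m$ and $F[V(L_j)]$ has maximum degree at most $b$. If $rb^2\le(1-\varepsilon)m$, then
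$$\frac{nb}m=\Omega_\varepsilon(\mu^{-\sigma}).$$
\end{lemma}
\begin{proof}
Consider sequences $(e_1,\dots,e_{r+1})$ of edges of a single $L_j$, and write $e_i=x_iy_i$ with $x_i\in A$ and $y_i\in B$. Put
$$(v_1,\dots,v_r)=(x_1),\quad(x_1,y_2),\quad(x_1,x_2,y_3,y_4)$$
for $r=1,2,4$, respectively. We call the sequence \textit{admissible} if $v_i$ is adjacent to neither end of $e_k$ whenever $i<k$.

A vertex of $V(L_j)$ has at most $b$ neighbors in $V(L_j)$, and each of these lies in at most $b$ edges of $L_j$. So if we choose the edges in order, each $v_i$ rules out at most $b^2$ of them. Since $|L_j|-rb^2\ge\varepsilon|L_j|$, the set $L_j$ has at least $\varepsilon^r|L_j|^{r+1}$ admissible sequences.

Choose a random index $Z\in[t]$ with $\Pr(Z=j)$ proportional to $|L_j|$. Then choose an admissible sequence of $L_Z$ uniformly at random. Put
$$\ell=\log\frac1\mu,\qquad\lambda=\log\frac{nb}m.$$
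We write $X\lesssim Y$ for $X\le Y+O_\varepsilon(1)$. Our aim is to prove $\sigma\ell\lesssim\lambda$.

\medskip
\noindent\textbf{Claim 1.} The following hold.

(a) $I(x_i;y_i)\lesssim0$ for every $i$.

(b) $I(x_i;Z)\lesssim\lambda$ and $I(y_i;Z)\lesssim\lambda$ for every $i$.

(c) If $i<k$ and $u$ is the end of $e_k$ in the part not containing $v_i$, then $I(v_i;u)\gtrsim\ell$.

(d) If $W$ and $W'$ are tuples of ends of disjoint sets of the edges $e_i$, then $I(W;W'\mid Z)\lesssim0$.

\smallskip
\noindent\textit{Proof of Claim 1.}
Given $Z=j$, the edge $e_i$ takes each value with probability at most $\varepsilon^{-r}/|L_j|$. As the sets $L_j$ are disjoint, it takes each value with unconditional probability at most $\varepsilon^{-r-1}n^{-2}$. Hence $H(x_iy_i)\gtrsim2\log n$. Since $H(x_i),H(y_i)\le\log n$, we obtain (a), and also $H(x_i),H(y_i)\gtrsim\log n$.

Given $Z=j$, each of $x_i$ and $y_i$ takes each value with probability at most $\varepsilon^{-r}b/m$. So its conditional entropy is $\gtrsim\log\frac mb$, which gives (b).

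In (c), the vertices $v_i$ and $u$ always form a missing pair, so $H(v_iu)\le\log(\mu n^2)$. Both have entropy $\gtrsim\log n$, and (c) follows.

Finally, $I(W;W'\mid Z)\le\sum_iH(e_i\mid Z)-H(e_1\cdots e_{r+1}\mid Z)\le r\log\frac1\varepsilon$, by the count of admissible sequences. This proves Claim 1.

\medskip
Let $W$ and $W'$ be as in (d). By (d) and \eqref{e3},
\begin{align}
I(W;W')&\le I(W;Z)+I(W;W'\mid Z)\lesssim I(W;Z),\label{e5}\\
I(WW';Z)&\lesssim I(W;Z)+I(W';Z)-I(W;W').\label{e6}
\end{align}
If $W$ uses no end of $e_i$, then \eqref{e4}, (a) and \eqref{e5} give
\begin{equation}\label{e7}
I(W;x_i)+I(W;y_i)\lesssim I(W;x_iy_i)\lesssim I(W;Z).
\end{equation}
We now treat the three values of $r$.

\textbf{Case 1.} $r=1$.

By (c), \eqref{e5} and (b), we have $\ell\lesssim I(x_1;y_2)\lesssim I(x_1;Z)\lesssim\lambda$.

\textbf{Case 2.} $r=2$.

Claim 1(c) applies to the pairs $(x_1,y_2)$, $(x_1,y_3)$ and $(y_2,x_3)$. Take $W=x_1y_2$. By \eqref{e7} and \eqref{e6},
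$$2\ell\lesssim I(W;y_3)+I(W;x_3)\lesssim I(W;Z)\lesssim2\lambda-\ell.$$
Thus $\frac32\ell\lesssim\lambda$.

\textbf{Case 3.} $r=4$.

Claim 1(c) applies to $(x_1,y_k)$ for $k\ge2$, to $(x_2,y_k)$ for $k\ge3$, and to $(y_3,x_4)$, $(y_3,x_5)$ and $(y_4,x_5)$. Put $\alpha=I(x_1;x_2)$ and $\alpha'=I(y_3;y_4)$. Apply \eqref{e7} with $W=x_1$, $i=2$, and with $W=y_3$, $i=4$. This gives
\begin{equation}\label{e8}
\alpha\lesssim\lambda-\ell,\qquad\alpha'\lesssim\lambda-\ell.
\end{equation}
By \eqref{e4} we have $I(y_3y_4;x_5)\gtrsim2\ell-\alpha'$, and by \eqref{e6} we have $I(y_3y_4;Z)\lesssim2\lambda-\alpha'$. Hence \eqref{e7} with $W=y_3y_4$, $i=5$ yields
\begin{equation}\label{e9}
I(y_3y_4;y_5)\lesssim2\lambda-2\ell.
\end{equation}
Now let $U=x_1x_2$. By \eqref{e4}, $I(U;y_k)\gtrsim2\ell-\alpha$ for $k=3,4,5$. Using \eqref{e4} twice more, and then \eqref{e8} and \eqref{e9}, we obtain
$$I(U;y_3y_4y_5)\gtrsim3(2\ell-\alpha)-\alpha'-I(y_3y_4;y_5)\gtrsim9\ell-3\lambda-3\alpha.$$
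On the other hand, \eqref{e5} and \eqref{e6} give $I(U;y_3y_4y_5)\lesssim I(U;Z)\lesssim2\lambda-\alpha$. Therefore $9\ell\lesssim5\lambda+2\alpha\lesssim7\lambda-2\ell$, that is, $\frac{11}7\ell\lesssim\lambda$.

This completes the proof.
\end{proof}

\begin{proposition}\label{p2}
Let $(r,\sigma)$ and $\varepsilon$ be as in Lemma \ref{l6}, and let $f\to\infty$ with $f=o(n)$. For large $n$, either $\gamma(n,f)^2>(1-\varepsilon)\frac{n^2}{8rf}$, or $\gamma(n,f)=\Omega_\varepsilon\big((\frac nf)^{1+\sigma}\big)$.
\end{proposition}
\begin{proof}
Let $b=\gamma(n,f)$, and suppose that $rb^2\le(1-\varepsilon)\frac{n^2}{8f}$. Then $b=o(n)$, so Lemma \ref{l3} applies to an extremal graph. Put $m=(1-\frac\varepsilon2)\frac{n^2}{8f}$, and note that $rb^2\le(1-\frac\varepsilon2)m$. Discard the sets $L_j$ with fewer than $m$ edges. The number of edges in the remaining sets is at least
$$\Big(\frac14-o(1)\Big)n^2-(2+o(1))fm\ge\frac{\varepsilon n^2}{10}.$$
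Lemma \ref{l6}, with $\frac\varepsilon{10}$ in place of $\varepsilon$ and $\mu=\frac{19f}n$, gives $\frac{bf}n=\Omega_\varepsilon\big((\frac nf)^\sigma\big)$.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{t1}.}}
The upper bounds are Proposition \ref{p1} with $r=1,2,4$. For the lower bounds, observe that $(\frac nf)^{1+\sigma}=\omega(\frac n{\sqrt f})$ when $f=o(n^{2\sigma/(2\sigma+1)})$. For $\sigma=1,\frac32,\frac{11}7$, the exponent $\frac{2\sigma}{2\sigma+1}$ equals $\frac23,\frac34,\frac{22}{29}$. So in each of the three ranges, the second alternative of Proposition \ref{p2} contradicts the upper bound for large $n$. Hence the first alternative holds for every fixed $\varepsilon>0$. $\hfill\square$

\medskip
Lemma \ref{l6} also gives the following corollary.

\begin{corollary}\label{c1}
Let $5\le s\le N$, and let $F$ be a bipartite graph with $N$ vertices in each part. If $E(F)$ can be partitioned into induced matchings of size at least $s$, then $F$ has $\Omega(s^{7/11}N^{15/11})$ missing pairs.
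\end{corollary}
\begin{proof}
This is clear if $e(F)<N^2/5$. Otherwise apply Lemma \ref{l6} with $n=N$, $r=4$, $b=1$, $m=s$ and $\varepsilon=\frac15$.
\end{proof}

\begin{remark}
The jumps have a simple explanation. There are only about $2f$ vertices of low degree, and they must cover almost all edges. One of them can cover more than $rb^2$ edges only if its neighborhood contains many admissible sequences of length $r+1$. Such sequences force missing pairs, and the graph can afford only $O(nf)$ of those. Case 1 corresponds to Theorem \ref{m2}, and Case 2 to the bound of \cite{AMS} quoted in the introduction. Case 3 rests on a new inequality.
\end{remark}

\section{The proof of Theorem \ref{t2}}\label{sec-t2}
We call $\theta\in(0,1)$ \textit{saving} if $\liminf_{n\to\infty}\gamma(n,n^\theta)/n^{1-\theta/2}=0$, and we put $\beta(\theta)=\frac{2(1-\theta)}\theta$. The plan is to extract a fixed graph from a saving exponent by sampling, and then to amplify it by taking powers.

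\begin{lemma}\label{l7}
Let $\theta$ be saving and let $r\ge2$. There is a constant $K$ such that, for arbitrarily large $N$, some bipartite graph with $N$ vertices in each part has at most $KN^{2-\beta(\theta)}$ missing pairs and contains at least $N^2/K$ pairwise edge-disjoint induced matchings of size $r$.
\end{lemma}
\begin{proof}
Let $f=n^\theta$ and $b=\lfloor n/\sqrt{120rf}\rfloor$. For infinitely many $n$ we have $\gamma(n,f)\le b$. Take such an $n$, large, and apply Lemma \ref{l3}. Cut every $L_j$ into \textit{blocks} of exactly $4rb^2$ edges, and discard the remainders. We lose at most $3f\cdot4rb^2\le\frac{n^2}{10}$ edges. At least $\frac{n^2}{10}$ edges remain, so there are at least $3f$ blocks.

Put $k=\lceil\sqrt f\rceil$ and $N=rk$. Sample $N$ vertices of $A$ and $N$ vertices of $B$, uniformly and independently. Let $F'$ be the bipartite graph on the indices of the samples, in which two indices are adjacent if the sampled vertices are. The expected number of missing pairs of $F'$ is $O(N^2f/n)=O_r(N^{2-\beta(\theta)})$.

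Expose the samples in $r$ rounds, with $k$ from each part in each round, and fix a block $L$. Suppose that the first $i-1$ rounds have supplied $i-1$ edges of $L$ that form an induced matching of $F$. By Lemma \ref{l3}(c), each of them rules out at most $2b^2$ edges of $L$. So the set $L'$ of edges of $L$ that extend the induced matching has size at least $2rb^2$. Let $X$ count the pairs of indices in round $i$ that give an edge of $L'$. Then
$$\mathbb EX=\frac{k^2|L'|}{|A||B|}=\Omega(1),\qquad
\mathbb EX^2\le(\mathbb EX)^2+\Big(1+\frac{kb}{|A|}+\frac{kb}{|B|}\Big)\mathbb EX.$$
Since $kb=O(n)$, we get $\Pr(X>0)\ge(\mathbb EX)^2/\mathbb EX^2\ge p$ for an absolute constant $p>0$. Hence $L$ yields an induced matching of size $r$ in $F'$ with probability at least $p^r$.

It follows that, with probability at least $p^r/2$, a proportion at least $p^r/2$ of the blocks yield such a matching. By Markov's inequality, some outcome of this kind has at most $3p^{-r}$ times the expected number of missing pairs. Matchings from different blocks are edge-disjoint, and the number of blocks is $\Omega_r(N^2)$. This completes the proof.
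\end{proof}

\begin{lemma}\label{l8}
If $\theta$ is saving and $\theta<\theta'<1$, then $\gamma(n,n^{\theta'})=O(n^{1-\theta'/2-c})$ for some $c>0$.
\end{lemma}
\begin{proof}
Write $\beta=\beta(\theta)$. Choose $\delta>0$ with $(1-2\delta)\beta>\beta(\theta')$, and an integer $r$ with $r^\delta\ge8$. Let $K$ be given by Lemma \ref{l7}. Fix a graph $F_0$ from that lemma, with $N$ large in terms of $K$, $\delta$ and $\beta$. Identify each of its parts with $\mathbb Z_N$. Let $\mathcal M$ be its family of matchings, and write the edges of $M\in\mathcal M$ as $(x_i(M),y_i(M))$ for $i\in[r]$.

Let $k$ be large in terms of $N$. A word in $[r]^k$ agrees in more than $\delta k$ places with at most $2^kr^{(1-\delta)k}$ words. So we can greedily choose $\mathcal C\subseteq[r]^k$ with $|\mathcal C|=4^k$, any two of whose words agree in at most $\delta k$ places. For $\mathbf M\in\mathcal M^k$ and $u\in\mathcal C$, put
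$$x_u(\mathbf M)=(x_{u_j}(M_j))_{j\in[k]},\qquad y_u(\mathbf M)=(y_{u_j}(M_j))_{j\in[k]}.$$
The matchings of $\mathcal M$ are edge-disjoint, so the pairs $(x_u(\mathbf M),y_u(\mathbf M))$ are all distinct. They form a subset $P$ of the group $\Gamma=\mathbb Z_N^k\times\mathbb Z_N^k$, of density $p=(4|\mathcal M|/N^2)^k\ge(4/K)^k$.

Let $Q\subseteq\Gamma$ consist of the pairs that are missing in $F_0$ in at least $(1-\delta)k$ coordinates. Its density is at most $2^k(KN^{-\beta})^{(1-\delta)k}$. By the choice of $\mathcal C$,
\begin{equation}\label{e10}
(x_u(\mathbf M),y_v(\mathbf M))\in Q\quad\text{whenever }u\ne v.
\end{equation}

Let $T=\lceil p^{-1}\log|\Gamma|\rceil$. For large $k$ we have $T\le2^k/p\le K^k$. As $(1-p)^T|\Gamma|<1$, a random choice shows that some $T$ translates $P+g_1,\dots,P+g_T$ cover $\Gamma$. Let $F$ be the bipartite graph with two copies of $\mathbb Z_N^k$ as parts, whose edges are the pairs outside $\bigcup_i(Q+g_i)$. Its density of missing pairs is
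$$\mu\le\big(2K^2N^{-(1-\delta)\beta}\big)^k\le N^{-(1-2\delta)\beta k}.$$
For each $i$ and $\mathbf M$, the edges of $F$ among the pairs $(x_u(\mathbf M),y_u(\mathbf M))+g_i$ with $u\in\mathcal C$ form an induced matching, by \eqref{e10}. These matchings cover every edge of $F$ at least once and at most $T$ times. Their number is
$$t\le T|\mathcal M|^k\le(N^2/2)^k.$$

Now let $n$ be large, let $f=n^{\theta'}$, and take the largest $k$ with $(N^2/2)^k\le f$. Then $N^{2k}=\Theta(f^{1+c'})$, where $c'=\log2/\log(N^2/2)\in(0,1)$. Since $N$ is large in terms of $K$, we also have $T\le n^{1/3}$. Furthermore, $2N^k+t=o(n)$ and $\mu n=o(nf^{-\beta(\theta')/2})=o(f)$. Lemma \ref{l4} therefore gives
$$\gamma(n,f)=O\big(n^{1/3}+nf^{-(1+c')/2}\big),$$
as required.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{t2}.}}
Let $\theta^*$ be the infimum of the saving exponents. Proposition \ref{p1} holds at $\theta=\frac45$ for every even $r$, so $\frac45$ is saving. By Proposition \ref{p2} with $r=4$, no $\theta\le\frac{22}{29}$ is saving. Thus $\frac{22}{29}\le\theta^*\le\frac45$. Part (i) follows from the definition of $\theta^*$ and Proposition \ref{p1} with $r=1$. Part (ii) follows from Lemma \ref{l8}. $\hfill\square$

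\begin{remark}
For $\theta>\frac45$, a power saving can also be obtained by putting the code-based graphs of \cite{AMS} into Lemma \ref{l4}. The point of Lemma \ref{l8} is that any unbounded gain, from any construction, becomes a power gain at every larger exponent.
\end{remark}

\section{The proof of Theorem \ref{t3}}\label{sec-t3}

\noindent\textbf{\textit{Proof of Theorem \ref{t3}.}}
The first bound is Proposition \ref{p2} with $r=4$ and $\varepsilon=\frac12$. For the second, let $b=\gamma(n,f)$. By Proposition \ref{p1} we have $b=o(n)$, so Lemma \ref{l3} applies to an extremal graph. Put $s=\lfloor\frac{n^2}{30fb}\rfloor$. If $s<2b$, then $b=\Omega(n/\sqrt f)$, and we are done since $n/\sqrt f\ge n^{4/3}/f$. So assume that $s\ge2b$.

At most $0.038n$ vertices of $F$ lie in more than $1000f$ missing pairs. Remove the edges at these vertices from the sets $L_j$. At least $\frac{n^2}5$ edges remain. By K\H{o}nig's edge-coloring theorem, they split into at most $3fb$ matchings, each contained in one $L_j$. Cut these into matchings of size exactly $s$ and discard the remainders. We obtain edge-disjoint matchings $M_1,\dots,M_k$ with $\frac{n^2}{10}\le ks\le n^2$, and each $F[V(M_i)]$ has maximum degree at most $b$.

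Let $X$ and $Y$ be the incidence matrices of $A$ and of $B$ against the sets $V(M_i)$, and let $\|\cdot\|$ be the Frobenius norm. Each $V(M_i)$ spans at least $s(s-b)\ge\frac{s^2}2$ missing pairs. So the entries of $XY^{\mathsf T}$ at missing pairs sum to at least $\frac{n^2s}{20}$. By Lemma \ref{l3}(a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{e11}
\frac{(n^2s/20)^2}{19nf}\le\|XY^{\mathsf T}\|^2=\operatorname{tr}(X^{\mathsf T}X\,Y^{\mathsf T}Y)\le\|XX^{\mathsf T}\|\,\|YY^{\mathsf T}\|.
\end{equation}

The $(y,y')$ entry of $YY^{\mathsf T}$ counts the matchings that cover both $y$ and $y'$. In these matchings $y$ has distinct partners. Write the entry as $P_1(y,y')+P_2(y,y')$, where $P_1$ counts the partners not adjacent to $y'$ and $P_2$ counts the others. Then $P_1\le1000f$ and $P_2\le n$. Moreover, $\sum P_1\le ks^2\le n^2s$ and $\sum P_2\le ksb\le n^2b$. Hence $\|YY^{\mathsf T}\|^2=O(fn^2s+n^3b)$, and the same holds for $XX^{\mathsf T}$.

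Now \eqref{e11} gives $s^2=O(f^2s/n+fb)$. Thus $s=O(f^2/n)$ or $s^2=O(fb)$. Since $s=\Theta(\frac{n^2}{fb})$, we conclude that $b=\Omega(n^3/f^3)$ or $b=\Omega(n^{4/3}/f)$. $\hfill\square$

\section{Further work}\label{sec-con}
Theorem \ref{t1} shows that Proposition \ref{p1} is sharp on the whole of its first two steps and on an initial part of the third. The fourth step, with $r=6$, begins at $\theta=\frac{10}{13}$. It is natural to ask whether the entire staircase is exact.

\begin{problem}\label{P3}
Let $r\ge4$ be even, and let $f=n^\theta$ with $\frac{4r-4}{5r-4}<\theta<\frac{4r+4}{5r+6}$. Is it true that $\gamma(n,f)=(1+o(1))\frac n{\sqrt{8rf}}$? In particular, is $\theta^*=\frac45$?
\end{problem}

For $r=4$, it would suffice to replace $\frac{11}7$ by $\frac53$ in Lemma \ref{l6}. Above the critical exponent, Theorems \ref{t2} and \ref{t3} leave a polynomial gap.

\begin{problem}
For $\theta^*<\theta<1$, does $\log\gamma(n,n^\theta)/\log n$ converge, and if so, what is its limit?
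\end{problem}

\end{document}
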